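# Invariant manifolds for stochastic functional differential equations with general memory and no moment assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct stable, unstable and centre manifolds for equations whose drift and diffusion are general, possibly unbounded, Fréchet differentiable functionals of the past. For Itô equations with bounded derivatives, the result holds for every invariant probability measure, with no moment assumption. We also prove that the Lyapunov exponents satisfy $\limsup\lambda_k/\log k\le-\gamma$ for $\gamma$-Hölder noise. For Brownian motion this gives the constant $-1/2$, which is sharp.

## 1. Introduction and results

We study
$$dy(t)=b(y_t)\,dt+\sigma(y_t)\,dX(t),\qquad y_t(u)=y(t+u),\quad u\in[-1,0].\tag{1}$$
The memory length is normalised to 1. Write $\mathcal C=C([-1,0],\mathbb R^d)$, $y(s,t)=y(t)-y(s)$ and $y_{s,t}=y_t-y_s$.

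### Previous results

If $\sigma$ depends on the past, (1) need not generate a continuous semiflow on $\mathcal C$ [Mo]. Mohammed and Scheutzow [MS] proved a stable manifold theorem for "regular" equations, which do have a semiflow on a fixed space.

For singular equations, Ghani Varzaneh, Riedel and Scheutzow [GRS] used the delayed rough paths of [NNT] to construct a cocycle on random Banach spaces. Ghani Varzaneh and Riedel [GR1] then obtained immersed stable and unstable manifolds for a discrete delay, a linear drift and $\sigma\in C_b^4$ (or $C^3_b$ without drift). They assume integrability of certain polynomials in the rough path norm of the noise and the controlled path norm of the stationary solution.

The strongest result I know is [GR3]. It adds fractional Brownian noise, distributed delay in the linear drift, and centre manifolds. The diffusion still has finitely many discrete delays, and the drift is linear up to a bounded term. Well-posedness of more general rough functional equations is studied in [Ba, KNP].

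For $dy=y(t-1)\,dB$, Scheutzow [Sc] proved that an exponential growth rate exists, and [GRS] provides a Lyapunov spectrum. I know of no earlier result on how fast such a spectrum decays.

### Setting

Fix a nonempty compact set $K\subset[-1,0]$ and exponents
$$0<\kappa\le1,\qquad 1/(2+\kappa)<\alpha<\gamma\le1/2.$$
Assume that $b:\mathcal C\to\mathbb R^d$ has finite $C^{1,\kappa}$ norm on every ball, and that $\sigma:C(K,\mathbb R^d)\to\mathbb R^{d\times m}$ has finite $C^{2,\kappa}$ norm on every ball. Derivatives are Fréchet derivatives, and matrices carry the Hilbert–Schmidt norm. Segments are restricted to $K$ when needed.

Let $\theta$ be an invertible, ergodic, measure-preserving map of a complete probability space. The noise consists of a random path $X:\mathbb R\to\mathbb R^m$ with $X(\theta\omega)(s,t)=X(\omega)(s+1,t+1)$, and random areas $\mathbb X_{s,t}\in C(K,\mathbb R^{m\times m})$ with
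$$\mathbb X_{s,t}-\mathbb X_{s,v}-\mathbb X_{v,t}=X_{s,v}\otimes X(v,t),\qquad 0\le s\le v\le t\le1.\tag{2}$$
On $[k,k+1]$ we use $\mathbb X(\theta^k\omega)$. Let $A(\omega)\ge1$ be the least constant, assumed finite, such that
$$|X(s,t)|\le A|t-s|^\gamma\ \text{ on }[-1,1],\qquad \|\mathbb X_{s,t}\|_\infty\le A^2|t-s|^{2\gamma}.$$

For $K=\{-1,0\}$ these are the delayed rough paths of [NNT, GR1, GR3], which include fractional Brownian motion with Hurst index above $1/3$. Lemma 6 shows that Itô Brownian motion is allowed with $K=[-1,0]$.

The state space $E_\omega$ consists of the controlled paths $(\xi,\xi')$ on $[-1,0]$ such that, uniformly as $t-s\downarrow0$,
$$\xi'(s,t)=o(|t-s|^\alpha),\qquad R^\xi(s,t):=\xi(s,t)-\xi'(s)X(s,t)=o(|t-s|^{2\alpha}).$$
The norm $\|\xi\|$ is the maximum of the supremum norms and $\alpha$-Hölder seminorms of $\xi,\xi'$ and the $2\alpha$-Hölder seminorm of $R^\xi$. This is the space used in [GR1]; see Section 5.

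Section 2 defines solutions of (1) and proves uniqueness. Put $\Phi_\omega(\xi)=y_1\in E_{\theta\omega}$ whenever the solution with $y_0=\xi$ exists up to time 1. An *orbit* is a sequence with $\xi_{n+1}=\Phi_{\theta^n\omega}(\xi_n)$. A *stationary solution* is a measurable choice $Y_0(\omega)\in E_\omega$ such that $Y_n=Y_0(\theta^n\omega)$ is an orbit. These segments form a path $Y$ on $\mathbb R$.

A positive random variable $L$ is *tempered* if $n^{-1}\log L(\theta^n\omega)\to0$ almost surely as $n\to\pm\infty$.

Fix a stationary solution and put
$$M_b=1+\|b\|_{C^{1,\kappa}},\qquad M_\sigma=1+\|\sigma\|_{C^{2,\kappa}},$$
with norms taken on the ball about 0 of radius $2+\sup_{[-1,1]}|Y|$. We assume **one** of the following.

**(R)** $M_b\in L^1$, $M_\sigma\in L^p$ and $A\in L^q$, for some $p,q\in[1,\infty]$ with $1/p+1/q\le\gamma$.

**(I)** $X$ is an $(\mathcal F_t)$-Brownian motion with its Itô area, $\gamma<1/2$, $Y$ is adapted, $M_b$ and $M_\sigma$ are tempered, and
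$$\mathbb E\int_0^1\big(\|Db(Y_t)\|+\|D\sigma(Y_t)\|^2\big)\,dt<\infty.$$

### Results

**Theorem 1.** Assume (R) or (I). There is $\epsilon>0$ such that the following holds on an invariant set of full measure. The map $\Phi_\omega$ is defined and $C^{1,\epsilon}$ on a ball of tempered radius about $Y_0$. Its derivative $U_\omega=D\Phi_\omega(Y_0)$ is compact. Write $U^n_\omega$ for the cocycle it generates.

**(a) Spectrum.** There are deterministic exponents $\lambda_1\ge\lambda_2\ge\cdots$ in $[-\infty,\infty)$ tending to $-\infty$. Put $\lambda_0=\infty$. If $\lambda_k>\lambda>\lambda_{k+1}$, then $E_\omega=H_\lambda(\omega)\oplus F_\lambda(\omega)$, where:

- $F_\lambda$ is the closed subspace of vectors with $\limsup_{n\to\infty} n^{-1}\log\|U^nv\|\le\lambda_{k+1}$. All other vectors have growth rate at least $\lambda_k$.
- $U_\omega$ maps $H_\lambda(\omega)$ bijectively onto $H_\lambda(\theta\omega)$. This space has a basis $v_1,\dots,v_k$ with $n^{-1}\log\|U^nv_i\|\to\lambda_i$ as $n\to\pm\infty$.

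**(b) Stable and unstable manifolds.** Let $\lambda\neq0$ be as in (a). If $\lambda<0$, put $I=\mathbb Z_{\ge0}$ and $T=F_\lambda$. If $\lambda>0$, put $I=\mathbb Z_{\le0}$ and $T=H_\lambda$. There is a tempered $r_\lambda$ such that
$$W_\lambda(\omega)=\Big\{\xi_0:\ (\xi_n)_{n\in I}\text{ is an orbit with }\sup_{n\in I}e^{-\lambda n}\|\xi_n-Y_n\|<r_\lambda(\omega)\Big\}$$
has these properties.

1. $W_\lambda-Y_0$ is a $C^{1,\epsilon}$ graph, tangent to $T$ at 0, over an open subset of $T$ containing a ball of tempered radius about 0.
2. The orbit is determined by $\xi_0$, and $\xi_n\in W_\lambda(\theta^n\omega)$ for every $n\in I$.
3. The Lipschitz constant $\ell_n$ of $\xi_0\mapsto\xi_n$ on $W_\lambda(\omega)$ is at most a tempered multiple of $e^{\lambda n}$. Moreover, $\limsup|n|^{-1}\log\ell_n$ is at most $\lambda_{k+1}$ if $\lambda<0$, and at most $-\lambda_k$ if $\lambda>0$.

**(c) Centre manifold.** Choose $\nu>0$ so that $[-\nu,\nu]$ contains no nonzero exponent, and put $E^c=H_{-\nu}\cap F_\nu$. There are a tempered $r_c$ and sets $W^c(\omega)$ such that $W^c-Y_0$ is a Lipschitz graph over $E^c$, tangent to it at 0. The map $\Phi_\omega$ sends the points of $W^c(\omega)$ within distance $r_c(\omega)$ of $Y_0$ into $W^c(\theta\omega)$. Every two-sided orbit with $\|\xi_n-Y_n\|\le r_c(\theta^n\omega)$ for all $n$ lies in these sets.

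**Corollary 2.** Consider the Itô equation (1) with $b$ and $\sigma$ defined on $\mathcal C$. Suppose that $Db$, $D\sigma$, $D^2\sigma$ are bounded, and that $Db$, $D^2\sigma$ are globally Hölder continuous with some positive exponent. Let $\pi$ be **any** invariant probability measure of the segment process. Then Theorems 1 and 3(a) hold on almost every ergodic component of the associated stationary solution.

**Theorem 3.**

(a) Under (R) or (I), $\limsup_{k\to\infty}\lambda_k/\log k\le-\gamma$. Under (I), the upper limit is at most $-1/2$.

(b) For the scalar Itô equation $dy=y(t-1)\,dB$ with $Y=0$, all exponents are finite and $\lambda_k\sim-\frac12\log k$.

### What is new

- **General memory.** For example, $\sigma(\xi)=f(\int\xi\,d\mu)$ is allowed for any finite signed measure $\mu$, including singular continuous measures and atoms accumulating at 0.
- **General coefficients.** Both may be nonlinear and unbounded. For Brownian noise, $b\in C^{1,\kappa}$ and $\sigma\in C^{2,\kappa}$ suffice for any $\kappa>0$.
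- **Moments.** Corollary 2 needs none. In the setting of [GR1], (R) asks only that $\mathbb EA^{1/\gamma}<\infty$ and $\mathbb E\|Y_0\|_\infty<\infty$. Without drift, the second condition disappears. No bound on the controlled norm of $Y$ is assumed.
- **Conclusions.** The stable and unstable manifolds are embedded graphs, exist at every spectral gap, and are invariant from the first step. Theorem 3 gives the sharp decay rate of the spectrum.

There are two main new steps. Stationarity forces a bound on the controlled norm of $Y$ (Lemma 7). A finite-rank decomposition then converts Itô estimates for countably many deterministic inputs into a pathwise operator bound (Proposition 8).

### Tempered variables

We use the following standard facts.

**(T1)** If $f$ is finite and measurable and the positive or negative part of $f\circ\theta-f$ is integrable, then $e^f$ is tempered. Indeed, $f\circ\theta^n/n$ converges almost surely in $[-\infty,\infty]$ by Birkhoff's theorem, and it tends to 0 in probability.

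**(T2)** Sums, products and powers of tempered variables are tempered. So is $\sup_j e^{-\eta|j|}L\circ\theta^j$, over $\mathbb Z$ or a half-line, if $L$ is tempered and $\eta>0$.

**(T3)** If $0\le f\in L^1$ and $\Lambda>\mathbb Ef$, then $\sup_{n\ge0}\exp(\sum_{j=0}^{n-1}f\circ\theta^j-\Lambda n)$ is tempered. This follows from Birkhoff's theorem and (T1).

## 2. Estimates at small scales

Let $\mathcal E_n$ be the space of continuous paths on $[-1,n]$, with a Gubinelli derivative on each unit interval, such that $y_k\in E_{\theta^k\omega}$ for $0\le k\le n$. Derivatives may jump at integers. The norm is $\|y\|=\max_k\|y_k\|$.

A *scale* is a pair $(h,a)\in(0,1]^2$ with $N=1/h\in\mathbb N$. Let $[y]_{h,a}$ be the least $p$ such that
$$a|y'(s)|\le p,\quad |y(s,t)|\le p\rho^\alpha,\quad a|y'(s,t)|\le p\rho^\alpha,\quad |R^y(s,t)|\le p\rho^{2\alpha}$$
whenever $s\le t$ lie in one interval $[k-1,k]$ and $\rho:=(t-s)/h\le1$. Put $\|y\|_{h,a}=\max(\|y\|_\infty,[y]_{h,a})$. We use the same notation on subintervals.

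The scale is *admissible* if $a\ge A(\theta^k\omega)h^\gamma$ for $0\le k<n$. Then $|X(s,t)|\le a\rho^\gamma$ and $\|\mathbb X_{s,t}\|_\infty\le a^2\rho^{2\gamma}$.

The seminorm $[y]_{h,a}$ is nondecreasing in $h$ and $a$, and is at most $\max(a,h^\alpha)\|y\|$. For an admissible scale, on each unit interval,
$$\|y\|_{h,a}\le\|y\|\le3N^2\|y\|_{h,a},\qquad [y]_{h,a}\le4[y]_{h/2,a/2}.\tag{3}$$
For the norm comparison, bound increments longer than $h$ by supremum norms and use $1/a\le A/a\le N^\gamma$. For the last inequality, split at the midpoint $v$ and use
$$R^y(s,t)=R^y(s,v)+R^y(v,t)+y'(s,v)X(v,t).\tag{4}$$

### The integral

We define the integral on $[0,1]$; later unit intervals are treated by shifting. To handle the jump of $y'$ at 0, we split the noise there. Let $y'_-$ and $y'_+$ be the derivatives on $[-1,0]$ and $[0,1]$, and put
$$\tilde X(t)=\big(X(t\wedge0),X(t\vee0)\big),\qquad \tilde y'(t)=\big(y'_-(t\wedge0),y'_+(t\vee0)\big).$$
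For $s<0<t$, the remainder $y(s,t)-\tilde y'(s)\tilde X(s,t)$ equals $R^y(s,0)+R^y(0,t)$. Hence, for $0\le s\le t\le1$ with $\rho\le1$, the segments satisfy
$$\begin{gathered}a\|\tilde y'_s\|_\infty\le2[y]_{h,a},\qquad \|y_{s,t}\|_\infty,\ a\|\tilde y'_{s,t}\|_\infty\le2[y]_{h,a}\rho^\alpha,\\ \|y_{s,t}-\tilde y'_s\tilde X_{s,t}\|_\infty\le2[y]_{h,a}\rho^{2\alpha}.\end{gathered}\tag{5}$$
Products of segments are pointwise. For $u\in K$ define
$$\mathbb X^+_{s,t}(u)=\mathbb X_{s\vee(-u),\,t\vee(-u)}(u),\qquad \tilde{\mathbb X}=(\mathbb X-\mathbb X^+,\mathbb X^+).$$
This is continuous in $u$, and $\|\tilde{\mathbb X}_{s,t}\|_\infty\le3A^2|t-s|^{2\gamma}$. Writing $\partial Z_{s,v,t}=Z_{s,t}-Z_{s,v}-Z_{v,t}$, relation (2) gives $\partial\tilde{\mathbb X}_{s,v,t}=\tilde X_{s,v}\otimes X(v,t)$.

For a matrix-valued $C^{1,\kappa}$ functional $\psi$ on $C(K,\mathbb R^d)$, put
$$\Xi_{s,t}=\psi(y_s)X(s,t)+D\psi(y_s)[\tilde y'_s\tilde{\mathbb X}_{s,t}],\tag{6}$$
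where the column index of $\psi$ is contracted with the last index of $\tilde{\mathbb X}$. Then
$$\begin{aligned}-\partial\Xi_{s,v,t}={}&\big(\psi(y_v)-\psi(y_s)-D\psi(y_s)[\tilde y'_s\tilde X_{s,v}]\big)X(v,t)\\&+D\psi(y_v)[\tilde y'_v\tilde{\mathbb X}_{v,t}]-D\psi(y_s)[\tilde y'_s\tilde{\mathbb X}_{v,t}].\end{aligned}$$
Take an admissible scale with $[y]_{h,a}\le5$, and put $\vartheta=(2+\kappa)\alpha>1$. By (5), $|\partial\Xi_{s,v,t}|\le Ca\|\psi\|_{C^{1,\kappa}}\rho^\vartheta$. By the sewing lemma [FH, Lemma 4.2], the Riemann sums of $\Xi$ converge to an integral with
$$\Big|\int_s^t\psi(y_v)\,dX(v)-\Xi_{s,t}\Big|\le Ca\|\psi\|_{C^{1,\kappa}}\rho^\vartheta\qquad(\rho\le1).\tag{7}$$
Its Gubinelli derivative is $\psi(y_t)$. For $K=\{-1,0\}$ this is the integral of [NNT, GR1].

For $y,z\in\mathcal E_n$, define paths that vanish on $[-1,0]$ by
$$\Gamma(y)=\int_0^\cdot b(y_s)\,ds+\int_0^\cdot\sigma(y_s)\,dX,\qquad V_yz=\int_0^\cdot Db(y_s)z_s\,ds+\int_0^\cdot D\sigma(y_s)z_s\,dX.$$
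The last integral uses $\psi(\xi,\zeta)=D\sigma(\xi)\zeta$ along the pair $(y,z)$. Let $\hat\xi$ extend $\xi$ by the constant $\xi(0)$, with derivative zero. A *solution* of (1) is a path $y\in\mathcal E_n$ with $y=\hat\xi+\Gamma(y)$.

**Lemma 4.** There are $C_1\ge1$ and $\epsilon\in(0,\kappa]$, depending only on $d,m,\alpha,\gamma,\kappa$, with the following property. Let the scale be admissible and $[y]_{h,a},[\bar y]_{h,a}\le5$. Put $\delta=h\|b\|_{C^{1,\kappa}}+a\|\sigma\|_{C^{2,\kappa}}$, with norms on a ball containing all segments of $y$ and $\bar y$. Then
$$[\Gamma(y)]_{h,a}\le C_1\delta,\qquad [V_yz]_{h,a}\le C_1\delta\|z\|_{h,a},\tag{8}$$
$$[(V_y-V_{\bar y})z]_{h,a}\le C_1\delta\|y-\bar y\|_{h,a}^\epsilon\|z\|_{h,a}.\tag{9}$$
The same bounds hold on each interval $[-1,t]$ with $t>0$. The map $\Gamma:\mathcal E_n\to\mathcal E_n$ is $C^1$, and $D\Gamma(y)=V_y$ is compact.

*Proof.* Normalise $\|z\|_{h,a}=1$. Drift increments are at most $\delta\rho$. By (5)–(7), each rough integral has increments at most $C\delta\rho^\gamma$ and remainders at most $C\delta\rho^{2\gamma}$. Its derivative, multiplied by $a$, is at most $C\delta$ and has increments at most $C\delta\rho^\alpha$. This proves (8).

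For (9) we may assume $x:=\|y-\bar y\|_{h,a}\le1$. The drift contributes at most $\delta x^\kappa\rho$. The difference of the two expressions (6) is $\Delta_{s,t}=\phi(s)X(s,t)+\Delta'_{s,t}$, where $\phi(s)=(D\sigma(y_s)-D\sigma(\bar y_s))z_s$. By (5) and the Hölder continuity of $D^2\sigma$,
$$a|\phi|\le C\delta x^\kappa,\qquad a|\phi(s,t)|\le C\delta x^\kappa\rho^\alpha,\qquad |\Delta'_{s,t}|\le C\delta x^\kappa\rho^{2\gamma}.$$
For the middle bound, write $D\sigma(y_t)-D\sigma(y_s)=\int_0^1D^2\sigma(y_s+\tau y_{s,t})y_{s,t}\,d\tau$ and subtract the same identity for $\bar y$.

Combining these bounds with the bound on $\partial\Xi$ gives
$$|\partial\Delta|\le C\delta\min(x^\kappa,\rho^\vartheta)\le C\delta x^{\kappa\eta}\rho^{(1-\eta)\vartheta}.$$
Choose $\eta>0$ with $(1-\eta)\vartheta>1$. The sewing lemma gives (9) with $\epsilon=\kappa\eta$. None of these estimates uses the paths at later times, so they hold on $[-1,t]$.

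Since $2\alpha>\gamma$, paths in $\mathcal E_n$ are $\gamma$-Hölder. Hence $\Gamma(y)$ and $V_yz$ have $\gamma$-Hölder derivatives and $2\gamma$-Hölder remainders, uniformly for bounded $z$. They therefore belong to $\mathcal E_n$, and $V_y$ is compact by Arzelà–Ascoli.

Finally, $\Gamma(y+z)-\Gamma(y)=\int_0^1V_{y+\tau z}z\,d\tau$. Indeed, this holds for the Gubinelli derivatives and for the Riemann sums, which converge uniformly in $\tau$. Any bounded set satisfies $[y]_{h,a}\le5$ at a small admissible scale, so (9) proves that $\Gamma$ is $C^1$. ∎

**Lemma 5.** Let $V$ be linear on $\mathcal E_n$, with $Vz=0$ on $[-1,0]$. Suppose $[Vz]_{h,a}\le\frac14\|z\|_{h,a}$ on every interval $[-1,jh]$, $1\le j\le nN$. Then $\sum_kV^k$ converges and $\|(1-V)^{-1}\|_{h,a}\le2^{nN}$.

*Proof.* Let $|z|_j$ be the scale norm on $[-1,jh]$. Summing increments over grid cells gives $|Vz|_j\le\frac14\sum_{i=1}^j|z|_i$. Thus $V$ has norm at most $1/2$ for the norm $\max_j2^{-j}|z|_j$. ∎

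Two solutions with the same initial value satisfy $y-\bar y=V(y-\bar y)$, where $V=\int_0^1V_{\bar y+\tau(y-\bar y)}\,d\tau$. Lemma 5 applies at a small admissible scale. Hence solutions are unique.

## 3. Brownian noise

**Lemma 6.** Let $X$ be an $(\mathcal F_t)$-Brownian motion and let $\gamma<1/2$.

(a) The Itô integrals $\mathbb X_{s,t}(u)=\int_s^tX(s+u,v+u)\otimes dX(v)$ have a version satisfying (2) with $K=[-1,0]$, and $A$ has all moments.

(b) If $y$ and its Gubinelli derivatives are adapted, the integral of Section 2 equals the Itô integral.

(c) An Itô solution $Y$ of (1) on $\mathbb R$, with $Y'(t)=\sigma(Y_t)$, is almost surely a solution in the sense of Section 2.

*Proof.* (a) By the Burkholder–Davis–Gundy (BDG) inequality and Kolmogorov's criterion, $Z(t,u)=\int_0^tX(-1,v+u)\otimes dX(v)$ has a jointly continuous version. Set
$$\mathbb X_{s,t}(u)=Z(t,u)-Z(s,u)-X(-1,s+u)\otimes X(s,t).$$
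Then (2) holds identically. For $p\ge2$ and $0<\eta<1-2\gamma$, BDG gives $\|\mathbb X_{s,t}(u)\|_{L^p}\le C|t-s|$ and
$$\|\mathbb X_{s,t}(u)-\mathbb X_{s,t}(u')\|_{L^p}\le C|t-s|^{1/2}\min(|t-s|,|u-u'|)^{1/2}\le C|t-s|^{1-\eta}|u-u'|^\eta.$$
Kolmogorov's criterion in $u$ yields $\big\|\|\mathbb X_{s,t}\|_\infty\big\|_{L^p}\le C|t-s|^{1-\eta}$ for all large $p$. Since $1-\eta>2\gamma$, dyadic chaining with (2) gives $A\in\bigcap_pL^p$. This last step is the proof of [FH, Theorem 3.1], which is unchanged for Banach-valued areas.

(b) The sums of the first terms in (6) converge in probability to the Itô integral. Multiply each second term by the indicator of the $\mathcal F_s$-event $\{\|D\psi(y_s)\|\,\|\tilde y'_s\|_\infty\le M\}$. Since $\mathbb E[\tilde{\mathbb X}_{s,t}\mid\mathcal F_s]=0$, this produces martingale differences of variance $O(|t-s|^{4\gamma})$. Their sum tends to 0 in $L^2$. Let $M\to\infty$.

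(c) The path $Y$, and hence $Y'$, is locally $\gamma$-Hölder. Stop $Y'$ when its $\gamma$-Hölder seminorm on $[0,t]$ first exceeds $M$. For the stopped process, BDG bounds every $L^p$ norm of $\int_s^tY'(s,v)\,dX(v)$ by $C|t-s|^{1/2+\gamma}$. Chaining with (4) shows that this integral is almost surely $O(|t-s|^{2\gamma})$. Letting $M\to\infty$ and adding the drift gives $R^Y(s,t)=O(|t-s|^{2\gamma})$. The same argument works on every unit interval. Now apply (b). ∎

## 4. The dynamics near a stationary solution

Under either hypothesis, $A$, $M_b$ and $M_\sigma$ are tempered. For each of them write $L^*=\sup_{j\ge0}2^{-j\gamma/2}L\circ\theta^{-j}$. Call a scale *good at $\omega$* if
$$A^*h^\gamma\le a,\qquad C_1(M_b^*h+M_\sigma^*a)\le\tfrac14.$$
One good scale is
$$a=(8C_1M_\sigma^*)^{-1},\qquad N=\big\lceil8C_1M_b^*+(8C_1M_\sigma^*A^*)^{1/\gamma}\big\rceil.\tag{10}$$
This $N$ is tempered. Under (R) it is integrable, by Hölder's inequality and the bound $\|L^*\|_{L^p}\le C\|L\|_{L^p}$.

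**Lemma 7.** Almost surely, $[Y]_{h,a}\le4$ on $[-1,1]$ for every good scale.

*Proof.* Put $(h_j,a_j)=(2^{-j}h,2^{-j\gamma/2}a)$ and abbreviate the corresponding seminorm by $[\cdot]_j$.

First suppose only that $(h,a)$ is admissible and $C_1(M_bh+M_\sigma a)\le1$. We claim that
$$[Y_0]_{h,a}\le4\quad\Longrightarrow\quad[Y_1]_{h,a}\le1.\tag{11}$$
All the scales $(h_j,a_j)$ satisfy the same two conditions, and $[Y_1]_j\le1$ for large $j$. If $[Y_1]_{j+1}\le1$, then (3) and monotonicity give $[Y_1]_j\le4$. Also $[Y_0]_j\le4$. Hence (8) gives $[Y_1]_j=[\Gamma(Y)]_j\le1$. Downward induction proves (11).

Now let $(h,a)$ be good. Then $(h_j,a_j)$ satisfies the two conditions at $\theta^{-j}\omega$, for every $j\ge0$. By Poincaré recurrence, $\liminf_j\|Y_{-j}\|<\infty$. Thus $[Y_{-j}]_j\le4$ for some $j\ge1$.

By (11), $[Y_{-j+1}]_j\le1$, and then (3) gives $[Y_{-j+1}]_{j-1}\le4$. Repeating this step gives $[Y_0]_0\le4$, and finally $[Y_1]_0\le1$. ∎

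Write $V=V_Y$. At a scale that is good at $\omega,\dots,\theta^{n-1}\omega$, Lemmas 4 and 7 show that Lemma 5 applies to $V$ on $\mathcal E_n$. Define
$$U^n_\omega\zeta=\big((1-V)^{-1}\hat\zeta\big)_n.$$
This is a cocycle, by uniqueness for the linear equation. The operator $U_\omega=U^1_\omega$ is compact, because $V$ is compact and $(\hat\zeta)_1$ is the constant $\zeta(0)$.

Let $P$ be piecewise linear interpolation on $h\mathbb Z$, with Gubinelli derivative zero. Then $\|w-Pw\|_\infty\le[w]_{h,a}$ and $[Pw]_{h,a}\le[w]_{h,a}$. So $S=(1-P)V$ satisfies
$$\|S\|_{h,a}\le2C_1\delta\le\tfrac12.\tag{12}$$
Since $1-S=(1-V)+PV$, we obtain
$$(1-V)^{-1}=(1-S)^{-1}+(1-V)^{-1}PV(1-S)^{-1}.\tag{13}$$
For each fixed $N$, the range of $P$ is a *deterministic* finite-dimensional space. This is what allows Itô calculus to be used in the next proof.

**Proposition 8.** There are $\Lambda<\infty$ and a tempered $G\ge1$ such that
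$$\|(1-V)^{-1}\|_{\mathcal E_1\to\mathcal E_1}\le G,\qquad \|U^n_\omega\|\le G(\omega)e^{\Lambda n}\quad(n\ge0).$$

*Proof.* Under (R), Lemma 5 and (3) bound the norms of $(1-V)^{-1}$ on $\mathcal E_1$ and of $U_\omega$ by $3N^22^N$, with $N$ from (10). The logarithm of this bound is integrable. Apply (T1) and (T3).

Now assume (I).

*Step 1: deterministic inputs.* For integers $N,j\ge1$ and $1\le i\le d$, let $e^N_{ij}$ be the path that is zero before time $(j-1)/N$, equals the $i$th unit vector after time $j/N$, and is linear in between. Give it derivative zero and put $g^N_{ij}=(1-V)^{-1}e^N_{ij}$. The definitions on the spaces $\mathcal E_n$ are consistent.

Drop the indices for the moment. The Neumann series shows that $g$ is adapted. By Lemma 6(b), it solves the Itô equation
$$g(t)=e(t)+\int_0^tDb(Y_s)g_s\,ds+\int_0^tD\sigma(Y_s)g_s\,dX(s).$$
Put
$$Q(t)=\int_0^t\big(\|Db(Y_s)\|+\|D\sigma(Y_s)\|^2\big)ds,\qquad \tau_k=\inf\{t\ge0:Q(t)\ge k/25\},$$
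and $m_k=\|\sup_{t\le\tau_k}|g(t)|\|_{L^2}$. After the usual localisation, Doob's inequality gives
$$m_{k+1}\le m_k+1+\big(\tfrac1{25}+\tfrac25\big)m_{k+1}.$$
Since $m_0=0$, it follows that $m_k\le2^{k+1}$. Thus $\Theta^N_{ij}=\sum_{k\geq 0}4^{-k}\sup_{t\le\tau_k}|g^N_{ij}(t)|$ has expectation at most 4, and
$$\sup_{t\le n}|g^N_{ij}(t)|\le4^{25Q(n)+1}\Theta^N_{ij}.\tag{14}$$
The variable $\Theta=1+\sum_{N,i,j}(Nj)^{-2}\Theta^N_{ij}$ is integrable, hence tempered. The bound $\Theta^N_{ij}\le(Nj)^2\Theta$ holds for all indices simultaneously. We may therefore choose $N$ depending on $\omega$.

*Step 2: the operator norm.* In (10), replace each starred variable by its maximum over $\omega,\dots,\theta^{n-1}\omega$. The resulting scale is good at all these points. By (T2), its value $N=N_n$ is at most $\tilde N(\omega)e^n$, with $\tilde N$ tempered.

We have $PVz=\sum_{i\le d,\,j\le nN}c_{ij}e^N_{ij}$, where the $c_{ij}$ are the grid increments of $Vz$. In particular $|c_{ij}|\le\frac14\|z\|_{h,a}$.

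Also, $g=e+Vg$ gives $[g]_{h,a}\le1+\frac14\|g\|_{h,a}$, and so $\|g\|_{h,a}\le2+\|g\|_\infty$. By (12) and (13),
$$\|(1-V)^{-1}\|_{h,a}\le2+\sum_{i\le d,\,j\le nN}\Big(2+\sup_{t\le n}|g^N_{ij}(t)|\Big).$$
Using (3) and (14), we conclude that
$$\|(1-V)^{-1}\|_{\mathcal E_n\to\mathcal E_n}\le Cn^3N_n^7\,\Theta\,4^{25Q(n)}.$$
Finally, $Q(n)=\sum_{k=0}^{n-1}Q(1)\circ\theta^k$ and $Q(1)\in L^1$. Apply (T2) and (T3). ∎

**Proposition 9.** There is a tempered $L\ge1$ such that $\Phi_\omega$ is defined and $C^1$ on the ball $\|\xi-Y_0\|<1/L$. Moreover $D\Phi_\omega(Y_0)=U_\omega$, and on this ball
$$\|D\Phi_\omega(\xi)-D\Phi_\omega(\bar\xi)\|\le L\|\xi-\bar\xi\|^\epsilon.$$

*Proof.* Use the scale (10). On the unit ball about $Y$ in $\mathcal E_1$ we have $[y]_{h,a}\le5$. For paths vanishing on $[-1,0]$ we have $\|w\|_{h,a}\le N[w]_{h,a}$. Thus (3) and (9) give $\|V_y-V_{\bar y}\|\le N^3\|y-\bar y\|^\epsilon$ on that ball.

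Put $r=(2GN^3)^{-1/\epsilon}$. If $\|\xi-Y_0\|<r/(2G)$, the map
$$y\mapsto y-(1-V)^{-1}\big(y-\Gamma(y)-\hat\xi\big)$$
is a $\frac12$-contraction of the closed $r$-ball about $Y$. Its fixed point $y(\xi)$ solves (1) and is $2G$-Lipschitz in $\xi$.

On the $r$-ball, $\|(1-V_y)^{-1}\|\le2G$. The inverse function theorem gives $Dy(\xi)\zeta=(1-V_{y(\xi)})^{-1}\hat\zeta$. By the resolvent identity, this derivative is $\epsilon$-Hölder with constant $(2GN)^3$. All these constants are tempered. ∎

## 5. Proofs of Theorem 1 and Corollary 2

### Measurability

We trivialise the spaces $E_\omega$ with a dyadic paraproduct, an idea from [GIP]. Let $f^n$ and $X^n$ be the piecewise linear interpolations on $[-1,0]$ of mesh $2^{-n}$. Put $\Delta^n=X^{n+1}-X^n$ and $Jf=\sum_{n\ge0}f^n\Delta^n$. Then
$$Jf(s,t)-f(s)X(s,t)=\sum_{n\ge0}\big((f^n-f(s))\Delta^n\big)(s,t)-f(s)X^0(s,t).$$
Up to a factor $CA\|f\|_{C^\alpha}$, the $n$th term is at most $|t-s|^\alpha2^{-n\gamma}$ if $2^{-n}\le t-s$, and at most $|t-s|2^{n(1-\alpha-\gamma)}$ otherwise. The whole expression is therefore at most $CA\|f\|_{C^\alpha}|t-s|^{\alpha+\gamma}$.

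Consequently $(f,g)\mapsto(Jf+g,f)$ is an isomorphism onto $E_\omega$ from the separable space $\mathcal B=c^\alpha\times c^{2\alpha}$ of little Hölder functions. Smooth pairs are dense in $\mathcal B$ and give $\beta$-controlled paths for $\alpha<\beta<\gamma$. So $E_\omega$ is the space $\mathscr D_X^{\alpha,\beta}$ of [GR1].

Point evaluations generate the Borel sets of $\mathcal B$. In these coordinates, the fibre norms and $U_\omega v$ are jointly measurable in $(\omega,v)$, since they are built from countable suprema, Riemann sums and a Neumann series.

### Part (a)

We use the semi-invertible multiplicative ergodic theorem of [GR2], which builds on [GRS, Theorem 4.17]. It gives exactly the conclusions in (a) for a compact linear cocycle over an invertible ergodic base, acting on a measurable field of separable Banach spaces, under two conditions:

- $\log^+\|U_\omega\|$ is integrable;
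- $\|U^k_{\theta^n\omega}(U^n_\omega g(\omega)-\tilde g(\theta^n\omega))\|$ is measurable for all $k,n\ge0$ and all sections $g,\tilde g$ defining the field.

Take the constant sections of $\mathcal B$ and the Lyapunov norm
$$\|v\|'=\sup_{n\ge0}e^{-\Lambda n}\|U^n_\omega v\|.$$
Then $\|v\|\le\|v\|'\le G\|v\|$ and $\|U_\omega\|'\le e^\Lambda$. Both conditions hold for this norm. Since $G$ is tempered, growth rates are the same in the two norms. This proves (a).

### A tempered dichotomy

Fix a real $\lambda$ that is not an exponent. Let $\Pi^H,\Pi^F$ be the projections of the splitting. Define $\mathcal G_\lambda(n,j):E_{\theta^j\omega}\to E_{\theta^n\omega}$ to be $U^{n-j}\Pi^F$ for $n\ge j$, and $-U^{n-j}\Pi^H$ for $n<j$.

**Lemma 10.** There are $\eta>0$ and a tempered $C_\lambda\ge1$ such that
$$\|\mathcal G_\lambda(n,j)\|\le C_\lambda(\theta^j\omega)e^{\lambda(n-j)-\eta|n-j|}.\tag{15}$$
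The backward linear orbits with $\sup_{n\le0}e^{-\lambda n}\|v_n\|<\infty$ are exactly those lying in $H_\lambda$.

*Proof.* It suffices to work in the Lyapunov norm. Choose $\eta$ so that $[\lambda-\eta,\lambda+\eta]$ contains no exponent. By (a) and uniform boundedness,
$$C_F=\sup_{n\ge0}e^{-(\lambda-\eta)n}\|U^n|_{F_\lambda}\|,\qquad C_H=1\vee\sup_{n\ge0}e^{(\lambda+\eta)n}\|U^{-n}|_{H_\lambda}\|$$
are finite. Since $\|U\|\le e^\Lambda$, we have $C_F\le C\,(C_F\circ\theta)$ and $C_H\le C\,(C_H\circ\theta)$. For the second inequality, write $U^{-n}=U^{-n-1}U$ on $H_\lambda$.

The set $\{(\omega,v):v\in F_\lambda(\omega)\}$ is measurable. So $C_F$ is measurable by the measurable projection theorem, and it is tempered by (T1).

Take a backward orbit as in the statement, and subtract the backward orbit of $\Pi^Hv_0$ in $H_\lambda$. The difference $w_n$ lies in $F_\lambda$ for all $n\le0$, because $F_\lambda$ is defined by forward growth. Hence
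$$\|w_n\|\le C_F(\theta^j\omega)e^{(\lambda-\eta)(n-j)}\|w_j\|\to0\qquad(j\to-\infty).$$
This proves the last assertion. It also expresses $C_H$ as a supremum over a measurable subset of $\Omega\times\mathcal B^{\mathbb N}$. So $C_H$ is measurable and tempered as well.

It remains to bound the projections. Put $\tilde C=\sup_{n\ge0}e^{-\eta n}C_H\circ\theta^n$. For a unit vector $v\in H_\lambda$ and $f\in F_\lambda$ with $\|f\|\le2$,
$$e^{\Lambda n}\|v+f\|\ge\|U^nv\|-\|U^nf\|\ge e^{\lambda n}\big(\tilde C^{-1}-2C_Fe^{-\eta n}\big).$$
Taking $n=\lceil\eta^{-1}\log(4C_F\tilde C)\rceil$ gives a tempered lower bound on $\|v+f\|$. If $\|f\|>2$, then $\|v+f\|\ge1$. Thus the projections have tempered bounds, and (15) follows. ∎

### Part (b)

We use the classical Perron–Irwin method. Put
$$f_j(v)=\Phi_{\theta^j\omega}(Y_j+v)-Y_{j+1}-U_{\theta^j\omega}v,\qquad I'=\{j:j,j+1\in I\}.$$
On sequences $v_n\in E_{\theta^n\omega}$ with norm $|v|_\lambda=\sup_{n\in I}e^{-\lambda n}\|v_n\|$, define
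$$\mathcal T(v)_n=\sum_{j\in I'}\mathcal G_\lambda(n,j+1)f_j(v_j).$$
With $C=1+e^{-\lambda}\sum_{i\in\mathbb Z}e^{-\eta|i|}$, set
$$M(\omega)=C\sup_{j\in I'}C_\lambda(\theta^{j+1}\omega)L(\theta^j\omega)e^{\epsilon\lambda j},\qquad r_\lambda=(2M)^{-1/\epsilon}.$$
These are tempered, because $\lambda j=-|\lambda j|$ on $I$.

If $|v|_\lambda<r_\lambda$, then $\|v_j\|<1/L(\theta^j\omega)$ for all $j\in I'$. By Proposition 9 and (15), $\mathcal T$ is $C^1$ on this ball, with
$$\mathcal T(0)=0,\qquad D\mathcal T(0)=0,\qquad\|D\mathcal T(v)-D\mathcal T(\bar v)\|\le M|v-\bar v|_\lambda^\epsilon.$$
In particular $\|D\mathcal T\|\le1/2$. Hence $1-\mathcal T$ is a diffeomorphism of the ball onto an open set containing the ball of radius $r_\lambda/2$. Its inverse is 2-Lipschitz and $C^{1,\epsilon}$.

By construction, $\mathcal T(v)_{n+1}=U\mathcal T(v)_n+f_n(v_n)$. So $(Y_n+v_n)$ is an orbit exactly when $v-\mathcal T(v)$ is a linear orbit. By (a) and Lemma 10, this means
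$$v-\mathcal T(v)=(U^np)_{n\in I}\quad\text{for some }p\in T.$$
The vector $\mathcal T(v)_0$ lies in the summand complementary to $T$, so $p$ is the $T$-component of $v_0$. Also $|(U^np)|_\lambda\le C_\lambda\|p\|$. Inverting $1-\mathcal T$ proves property 1, with a domain containing the ball of radius $r_\lambda/(2C_\lambda)$. It also proves uniqueness of the orbit and the first bound in property 3.

For $n\in I$, the definition of $M$ gives $M(\theta^n\omega)\le e^{-\epsilon\lambda n}M(\omega)$. Hence $r_\lambda(\theta^n\omega)\ge e^{\lambda n}r_\lambda(\omega)$. The shifted sequence $(v_{n+j})_{j\in I}$ has norm less than $e^{\lambda n}r_\lambda(\omega)$. This proves property 2.

Finally, take $\lambda'$ in the same gap and of the same sign, with $|\lambda'|>|\lambda|$. The $T$-component of $v_n$ decays exponentially in $|n|$, uniformly on $W_\lambda(\omega)$, while all our radii are tempered. So for $|n|\ge n_0(\omega)$, the construction for $\lambda'$ at $\theta^n\omega$ gives an orbit deviation $w$ with the same initial $T$-component and
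$$|w|_\lambda\le|w|_{\lambda'}<\min(r_\lambda,r_{\lambda'})(\theta^n\omega).$$
By uniqueness for $\lambda$, we have $w=(v_{n+j})_{j\in I}$. The Lipschitz bound for $\lambda'$ now gives $\limsup|n|^{-1}\log\ell_n\le-|\lambda'|$. Let $\lambda'$ tend to the end of the gap.

### Part (c)

Choose $r_c$ so that
$$(C_\nu+C_{-\nu})(\theta\omega)\,L(\omega)\,r_c(\omega)^\epsilon=c,$$
where $c$ is a small constant. Let $\tilde f_j$ be $f_j$ composed with the radial retraction onto the ball of radius $r_c(\theta^j\omega)$. Its Lipschitz constant is at most $2(Lr_c^\epsilon)(\theta^j\omega)$.

On two-sided sequences with norm $\sup_ne^{-\nu|n|}\|v_n\|$, put
$$\mathcal T(v)_n=\sum_{j\ge0}\mathcal G_\nu(n,j+1)\tilde f_j(v_j)+\sum_{j<0}\mathcal G_{-\nu}(n,j+1)\tilde f_j(v_j).$$
By (15), this is a $\frac12$-contraction if $c$ is small. As in (b), the finite-norm orbits of the maps $U+\tilde f_j$ are exactly the solutions $v(p)$ of $v-\mathcal T(v)=(U^np)$, with $p\in E^c$. Moreover $\mathcal T(v)_0\in H_\nu\oplus F_{-\nu}$.

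Put $W^c=Y_0+\{v(p)_0:p\in E^c\}$. This is a Lipschitz graph. It is tangent to $E^c$ by dominated convergence, since $\tilde f_j(v)=o(\|v\|)$. Finiteness of the sequence norm is preserved by shifts, so the graphs are invariant under the modified maps. Those maps agree with the original ones on the $r_c$-balls, which proves the remaining assertions. ∎

### Proof of Corollary 2

Take $K=[-1,0]$, and choose $\kappa$ and $\alpha<\gamma<1/2$ as in Section 1. Start the Itô equation with law $\pi$, independently of the future noise. The joint law of the solution and the noise increments is shift invariant, so it extends to the two-sided canonical path space. There $X$ is a Brownian motion for the filtration generated by the past of both. By Lemma 6, $Y$ is an adapted stationary solution.

The integral condition in (I) holds because the derivatives are bounded. Linear growth, BDG and Gronwall's inequality give
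$$\mathbb E\big[1+\|Y_1\|_\infty\,\big|\,\mathcal F_0\big]\le C(1+\|Y_0\|_\infty).$$
For $f=\log(1+\|Y_0\|_\infty)$, this implies $\mathbb Ee^{f\circ\theta-f}\le C$. By (T1), $e^f$ is tempered. So are $M_b$ and $M_\sigma$, since they lie between 1 and $C(e^f+e^{f\circ\theta})$. Thus (I) holds.

Sections 2–4 remain valid without ergodicity, with $\Lambda$ a finite invariant function. The proofs of Theorems 1 and 3(a) use only the almost sure conclusions of those sections. These hold on almost every ergodic component. ∎

## 6. Proof of Theorem 3

### The upper bound

We use a covering argument of the kind familiar from dimension estimates for attractors.

Fix a small $\eta>0$. Choose $M$ so that
$$\Omega_0=\{A^*,\,M_b^*,\,M_\sigma^*,\,G,\,G\circ\theta\le M\}$$
has probability greater than $1-\eta$. For large $N$, the deterministic scale $h=1/N$, $a=MN^{-\gamma}$ is good on $\Omega_0$. Use its norm on every fibre. Constants $C$ below may depend on $M$, but not on $N$, $k$ or $n$.

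Let $\omega\in\Omega_0$. By (13), $U_\omega=U'+U''$, where
$$U''\zeta=\big(S(1-S)^{-1}\hat\zeta\big)_1,\qquad \operatorname{rank}U'\le d(N+1).$$
By (12), $\|U''\|\le CN^{-\gamma}$. By (3) and Proposition 8,
$$\|U'\|\le CN^2,\qquad \|U^j_{\theta\omega}\|\le(CN^2)^j\quad(j\ge1).\tag{16}$$
Thus the image under $U_\omega$ of a unit ball is covered by $(CN^3)^{d(N+1)}$ balls of radius $CN^{-\gamma}$.

Take a typical $\omega\in\Omega_0$ and a large $n$ with $\theta^n\omega\in\Omega_0$. At most $\eta n$ of the earlier iterates lie outside $\Omega_0$. Use the covering at each visit to $\Omega_0$, and use (16) on each maximal run outside it. The image of the unit ball under $U^n_\omega$ is then covered by
$$(CN^3)^{d(N+1)n}\quad\text{balls of radius}\quad(CN^{-\gamma+3\eta})^n.$$

Suppose $\lambda_k>-\infty$, and let $\lambda<\lambda_k$ not be an exponent. By (15) and (3), the same image contains a $k$-dimensional ball of radius $ce^{\lambda n}$, with $c>0$ independent of $n$. Comparing volumes and letting $n\to\infty$, then $\lambda\uparrow\lambda_k$, gives
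$$\lambda_k\le\log(CN^{-\gamma+3\eta})+\frac{d(N+1)}k\log(CN^3).$$
Take $N=\lfloor k/\log k\rfloor$. The last term stays bounded, so $\limsup\lambda_k/\log k\le-\gamma+3\eta$. Let $\eta\to0$.

Under (I), we may also let $\gamma\uparrow1/2$ with $\alpha$ fixed. This changes neither $E_\omega$ nor $U_\omega$. Part (a) follows.

### Sharpness

Fix $k\ge2$. Let $\mathbf y$ be the vector of the $k$ solutions of $dy=y(t-1)\,dB$ with initial segments $1,t,\dots,t^{k-1}$, each with Gubinelli derivative zero. By Lemma 6(b), these are also the Itô solutions. Put
$$\mathsf D(t_1,\dots,t_k)=\det\big(\mathbf y(t_1),\dots,\mathbf y(t_k)\big),$$
$$\ell=\frac1{2k-1},\qquad J_j=[-1+2j\ell,\,-1+(2j+1)\ell]\quad(j\ge0).$$
The intervals $J_0,\dots,J_{k-1}$ lie in $[-1,0]$. The translate $J_j+1=[2j\ell,(2j+1)\ell]$ is exactly the gap between $J_{j+k-1}$ and $J_{j+k}$.

Let $u_j$ be the average of $\mathbb E\log|\mathsf D|$ over $J_j\times\dots\times J_{j+k-1}$. The positive part of $\log|\mathsf D|$ is integrable, and $u_0$ is finite by the Vandermonde formula.

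For $(t_1,\dots,t_k)\in J_{j+1}\times\dots\times J_{j+k}$, linearity in the last column gives
$$\mathsf D(t_1,\dots,t_k)=\mathsf D(t_1,\dots,t_{k-1},2j\ell)+\int_{2j\ell}^{t_k}\mathsf D(t_1,\dots,t_{k-1},s-1)\,dB(s).$$
The first term and the whole integrand are $\mathcal F_{2j\ell}$-measurable, because $t_{k-1}\le2j\ell$ and $t_k-1\le2j\ell$. Conditionally, the left side is therefore Gaussian, with variance at least
$$\int_{J_j}\mathsf D(s,t_1,\dots,t_{k-1})^2\,ds.$$

For a standard Gaussian $Z$ and any real $x$, the variable $|x+Z|$ stochastically dominates $|Z|$. Thus $\mathbb E\log|x+Z|\ge\mathbb E\log|Z|=:-c_0$. Apply this conditionally, apply Jensen's inequality to the integral over $J_j$, and average. The result is
$$u_{j+1}\ge u_j+\tfrac12\log\ell-c_0.\tag{17}$$

Put $\Sigma_k=\lambda_1+\dots+\lambda_k$. By Theorem 1(a), every $k$-dimensional subspace has a basis whose $i$th vector has growth rate at most $\lambda_i$. A change of basis multiplies $\mathsf D$ by a constant. Hence, almost surely,
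$$\limsup_{j\to\infty}\frac1{2j\ell}\log\sup_{J_j\times\dots\times J_{j+k-1}}|\mathsf D|\le\Sigma_k.$$
The positive parts of these variables are uniformly integrable, since $\mathbb E\sup_{t\le n}|\mathbf y(t)|^2\le Ce^{Cn}$. The reverse Fatou lemma and (17) give
$$\Sigma_k\ge\frac1{2\ell}\Big(\tfrac12\log\ell-c_0\Big)=-\tfrac12k\log k-O(k).$$
In particular, all exponents are finite.

Part (a) gives $\Sigma_k\le-(\frac12-o(1))k\log k$. Therefore
$$k\lambda_k\ge\Sigma_{2k}-\Sigma_k\ge-\big(\tfrac12+o(1)\big)k\log k.$$
Together with (a), this proves $\lambda_k\sim-\frac12\log k$. ∎
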